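\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersive estimates for the Dirac equation]{A short proof of the dispersive estimates for the one dimensional Dirac equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^1\to L^\infty$ estimates of Erdo\u{g}an and Green for the massive Dirac equation on the line with a matrix potential. When the thresholds are regular, the evolution decays like $|t|^{-\frac12}$, and like $|t|^{-\frac32}$ between weighted spaces. One Volterra series and one $2\times2$ matrix identity handle all energies at once. The argument needs only a bounded potential with an integrable first moment, and it uses no derivative of the potential. We also recover their low energy bounds in the presence of a threshold resonance.
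\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay in time of solutions $\psi(x,t)\in\C^2$, $x\in\R$, of the Dirac equation
\[
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),
\]
where $m>0$ and
\[
D_m=i\alpha\partial_x+m\beta,\qquad
\alpha=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The matrices satisfy $\alpha^2=\beta^2=I$ and $\alpha\beta=-\beta\alpha$. With $\la x\ra=(1+x^2)^{\frac12}$, our standing assumption is that
\begin{equation}\label{eq:V}
V(x)=V(x)^*,\qquad V\in L^\infty,\qquad \la x\ra V\in L^1.
\end{equation}
Then $H$ is self-adjoint on the Sobolev space $W^{1,2}$. Since $V(D_m-i)^{-1}$ is Hilbert--Schmidt, Weyl's theorem shows that the essential spectrum of $H$ is $(-\infty,-m]\cup[m,\infty)$.

Let $P_{ac}(H)$ be the projection onto the absolutely continuous subspace, and let $L^{p,\tau}$ be the space with norm $\|\la x\ra^\tau f\|_{L^p}$. An exponent $a-$ stands for $a-\epsilon$ with any fixed $\epsilon>0$. Implicit constants never depend on $x$, $y$ or $t$. The threshold $\pm m$ is called \emph{regular} if $H\psi=\pm m\psi$ has no nonzero bounded distributional solution.

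The main result is the following.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:V}, and suppose that both thresholds are regular.
\begin{enumerate}[i)]
\item For all $t\in\R$,
\[
\|e^{-itH}P_{ac}(H)\la H\ra^{-\frac32-}\|_{L^1\to L^\infty}\les\la t\ra^{-\frac12},\qquad
\|e^{-itH}P_{ac}(H)\la H\ra^{-1-}\|_{L^1\to L^\infty}\les1.
\]
\item For $|t|>1$ and $0\le\tau\le1$,
\[
\|e^{-itH}P_{ac}(H)\la H\ra^{-\frac32-}\|_{L^{1,\tau}\to L^{\infty,-\tau}}\les|t|^{-\frac12-\tau}.
\]
\end{enumerate}
\end{theorem}

These estimates are due to Erdo\u{g}an and Green \cite[Theorem 1.1]{EG}; we refer throughout to the corrected version of that paper. They assume $|V|\les\la x\ra^{-3-}$ and $|V'|\les\la x\ra^{-1-}$ in i), and $|V|\les\la x\ra^{-5-}$ and $|V'|\les\la x\ra^{-2-}$ in ii). Theorem~\ref{thm:reg} contains their statement, since $|V|\les\la x\ra^{-2-}$ already gives the last two conditions in \eqref{eq:V}.

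The same method applies when a threshold is not regular. In that case the bounded solutions of $H\psi=\pm m\psi$ form a one dimensional space and have limits at both ends of the line, see Lemma~\ref{lem:res}. We let $\psi_\pm$ be such a solution, normalized by $|\psi_\pm(+\infty)|^2+|\psi_\pm(-\infty)|^2=2$. If $\pm m$ is regular, we set $\psi_\pm=0$.

\begin{theorem}\label{thm:res}
Assume \eqref{eq:V}, and let $\chi\in C_c^\infty(\R)$ satisfy $\chi(\pm m)=1$.
\begin{enumerate}[i)]
\item If $\la x\ra^4V\in L^1$, then $\|e^{-itH}P_{ac}(H)\chi(H)\|_{L^1\to L^\infty}\les\la t\ra^{-\frac12}$.
\item If $\la x\ra^6V\in L^1$ and $|t|>1$, there is an operator $F_t$, of rank at most the number of non-regular thresholds, such that $\|F_t\|_{L^1\to L^\infty}\les|t|^{-\frac12}$ and
\[
\|e^{-itH}P_{ac}(H)\chi(H)-F_t\|_{L^{1,\tau}\to L^{\infty,-\tau}}\les|t|^{-\frac12-\tau},\qquad0\le\tau\le1.
\]
\item In the setting of ii), and with the principal branch of the square root,
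\[
F_t(x,y)=\sum_\pm\Big(\frac{m}{\pm2\pi it}\Big)^{\frac12}e^{\mp imt}\psi_\pm(x)\psi_\pm(y)^*+O\big(|t|^{-\frac12-\tau}\la x\ra^{2\tau}\la y\ra^{2\tau}\big).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{EG}, which assumes $|V|\les\la x\ra^{-5-}$ in i) and $|V|\les\la x\ra^{-9-}$ in ii) and iii).

The proof in \cite{EG} divides the spectrum into three ranges. Near the thresholds it expands the resolvent by means of the Feshbach formula. At intermediate energies it uses a limiting absorption principle. At high energies it sums the Born series after sorting its terms into directed and undirected products, and this is where $V'$ is needed. We know of no other proof for general matrix potentials. Earlier decay estimates for this equation, in other norms, are in \cite{Kop,PS}.

We use Jost solutions instead, as Weder \cite{Wed} and Goldberg and Schlag \cite{GS} did for the Schr\"odinger equation. The idea of estimating them in the Wiener algebra and inverting the Wronskian by Wiener's lemma is taken from \cite{GS}. Weighted Schr\"odinger estimates were proved by Schlag \cite{Sch}, Goldberg \cite{Gol} and Mizutani \cite{Miz}. The analogue of Theorem~\ref{thm:res}\,iii) is in \cite{Gol,EHT}.

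The closest predecessor of our argument is the work of Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} on the Schr\"odinger and Klein--Gordon equations, from which we borrow the pairing of a Wiener norm with the van der Corput lemma. Kopylova and Teschl \cite{KT} applied this method to a discrete Dirac equation. Erdo\u{g}an, Kraisler and Sagiv \cite{EKS} applied it to Dirac operators with a domain wall, whose square is a pair of scalar Schr\"odinger operators; see also \cite{KSW}. That reduction is not available for a general $V$. In \cite{EKMT,EKS} each Jost solution is controlled on one half-line by kernel estimates for the transformation operator, and on the other half-line through the scattering relations. The weighted bound in \cite{EKMT} also needs a cancellation in the reflection coefficients at zero energy, and a second moment of the potential.

None of these steps appears below. Write the energy as $\lambda=\sqrt{z^2+m^2}$, let $v=z/\lambda$ be the group velocity, and let $\Phi$ be the matrix whose columns are the two Jost solutions. A $2\times2$ computation shows that the spectral measure has kernel
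\[
v^2N(z)\,\Phi(x,z)\Phi(y,z)^*\,dz
\]
with a scalar function $N$. For Schr\"odinger operators such a formula is classical, see \cite[Section 3]{Sch}. A single Volterra series shows, in a norm of Wiener type, that
\[
v\Phi=O(1),\qquad \Phi=O(\la x\ra),\qquad v\,\partial_z\Phi=O(\la x\ra)
\]
on the whole line and over all energies. The theorem then follows by using the factor $v^2$ in two ways. For the unweighted bound we give one $v$ to each $\Phi$. For the weighted bound we use one $v$ to integrate by parts, and give the other to the resulting derivative.

Two reductions are in force throughout. First, $\Gamma=i\alpha\beta$ is self-adjoint and unitary, and
\[
\Gamma H\Gamma=-(D_m-\Gamma V\Gamma).
\]
The potential $-\Gamma V\Gamma$ has the same size as $V$, and the two thresholds are interchanged. It therefore suffices to treat the positive branch of the spectrum; the negative branch follows on replacing $t$ by $-t$. Second, the spectrum in $[-m,m]$ is countable and does not contribute to $P_{ac}(H)$. So we need only study Stone's formula
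\begin{equation}\label{eq:stone}
e^{-itH}G(H)\mathbf 1_{(m,\infty)}(H)=\frac1{2\pi i}\int_m^\infty e^{-it\lambda}G(\lambda)[\mR_V^+-\mR_V^-](\lambda)\,d\lambda,\qquad \mR_V^\pm(\lambda)=(H-\lambda\mp i0)^{-1},
\end{equation}
for bounded functions $G$.

Section~\ref{sec:free} introduces the norm and contains the estimates that do not involve $V$. In Section~\ref{sec:jost} we construct the Jost solutions and compute the spectral measure. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}, and Theorem~\ref{thm:res} in Section~\ref{sec:res}. Apart from basic spectral theory, we quote only the van der Corput lemma and, in the last section, the stationary phase formula.

\section{The free evolution}\label{sec:free}

A dot denotes $\partial_z$ and a prime denotes $\partial_x$. We set
\[
\lambda=\sqrt{z^2+m^2},\qquad v=\dot\lambda=\frac z\lambda,\qquad \mu=\frac{\lambda-z}m=\frac m{\lambda+z},
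\]
and note that $1-\mu^2=v(1+\mu^2)$.

For $\phi\in L^1(0,\infty)$ let
\[
[\phi]=\sup_{r\in\R}\Big|\int_0^\infty e^{irz}\phi(z)\,dz\Big|.
\]
For a bounded continuous function $a$ on $(0,\infty)$, let $\|a\|\in[0,\infty]$ be the least constant such that
\[
[a\phi]\le\|a\|\,[\phi]\qquad\text{for all }\phi\in L^1(0,\infty).
\]
A norm without a subscript always means this one. For vectors and matrices we add the norms of the entries. We use three properties.
\begin{enumerate}[(a)]
\item By the definition, $\|ab\|\le\|a\|\|b\|$, $\|e^{irz}\|=1$ for real $r$, and $\|\bar a\|=\|a(\theta\,\cdot)\|=\|a\|$ for $\theta>0$. Letting $\phi\ge0$ concentrate at a point shows that $\sup|a|\le\|a\|$.
\item Minkowski's inequality holds for sums and integrals, by Fubini's theorem. In particular $\|\int_\R e^{irz}\rho(r)\,dr\|\le\|\rho\|_{L^1}$.
\item We have $\|a\|\les\|a\|_{W^{1,2}(0,\infty)}$. This follows from (b), Cauchy--Schwarz and Plancherel, applied to the even extension of $a$.
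\end{enumerate}
For $a\in C^1(0,\infty)$ we also put
\[
\|a\|_*=\|a\|+\|v\dot a\|.
\]
This norm is submultiplicative by the product rule, and it satisfies Minkowski's inequality by differentiation under the integral sign. Since $\lambda^{-1}$, $\mu$ and $v-1=m\dot\mu$ belong to $W^{1,2}(0,\infty)$, the norms $\|\lambda^{-1}\|$, $\|v\|$ and $\|\mu\|_*$ are finite.

All of the time decay comes from the next lemma; compare \cite[Section 5]{EKMT}.

\begin{lemma}\label{lem:osc}
Let $g\in C^1[0,\infty)$ satisfy $|g|+\la z\ra|\dot g|\les\la z\ra^{-\sigma}$ for some $\sigma>\frac32$. Then
\[
\Big|\int_0^\infty e^{-it\lambda}g(z)a(z)\,dz\Big|\les\la t\ra^{-\frac12}\|a\|.
\]
\end{lemma}

\begin{proof}
It suffices to show that $[e^{-it\lambda}g]\les\la t\ra^{-\frac12}$. For $|t|\le1$ this holds because $g\in L^1$. The van der Corput lemma \cite[Chapter VIII, \S1]{St} states that if $\varphi$ is smooth and real, and $|\ddot\varphi|\ge L$ on an interval, then the integral of $e^{i\varphi}$ over that interval is at most $CL^{-\frac12}$ in modulus, with $C$ absolute. Since $\ddot\lambda=m^2\lambda^{-3}$, it gives
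\[
\Big|\int_0^Ze^{i(rz-t\lambda)}\,dz\Big|\les|t|^{-\frac12}\la Z\ra^{\frac32}
\]
uniformly in $r$. Integrating by parts, $[e^{-it\lambda}g]\les|t|^{-\frac12}\int_0^\infty\la Z\ra^{\frac32}|\dot g(Z)|\,dZ\les|t|^{-\frac12}$.
\end{proof}

Let $\mA$ be the closure of $\C+W^{1,2}(0,\infty)$ in the norm $\|\cdot\|$. It is an algebra, it is closed under conjugation, and it contains $\mu$. By (b) and the density of $C_c^\infty$ in $L^1$, it also contains the Fourier transform of every function in $L^1(\R)$. We need the following form of Wiener's lemma. The proof is Newman's \cite{New}.

\begin{lemma}\label{lem:wiener}
If $a\in\mA$ and $\inf|a|>0$, then $\|1/a\|<\infty$.
\end{lemma}

\begin{proof}
Let $3\epsilon=\inf|a|$. Choose $b=c+b_0$, with $c\in\C$ and $b_0\in W^{1,2}$, such that $\|a-b\|\le\epsilon$. Then $|b|\ge2\epsilon$, and so $|c|\ge2\epsilon$. Hence
\[
|b^{-n}-c^{-n}|+|\partial_zb^{-n}|\le n(2\epsilon)^{-n-1}\big(|b_0|+|\dot b_0|\big),
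\]
and (c) gives $\|b^{-n}\|\les n(2\epsilon)^{-n}$ for $n\ge1$. The terms of the series $1/a=\sum_{n\ge0}(b-a)^nb^{-n-1}$ therefore have summable norms.
\end{proof}

We turn to the free eigenvalue equation. Here $z$ may lie in the strip $\Sigma=\{0\le\operatorname{Im}z\le m/2\}$, on which $\lambda$ is given by the principal square root. The equation $D_mu=\lambda u$ reads $u'=Au$, where
\[
A=-i\alpha(\lambda-m\beta)=-iz\alpha-im\alpha(\mu-\beta).
\]
Direct computation shows that $A^2=-z^2I$, and that $Ae_\pm=\pm ize_\pm$ for $e_+=(1,\mu)^T$ and $e_-=(\mu,1)^T$. Thus
\begin{equation}\label{eq:exp}
e^{sA}=\cos(zs)I+\frac{\sin(zs)}zA.
\end{equation}
For $s\ge0$ we define $K(s)=e^{izs}e^{-sA}$. By \eqref{eq:exp},
\begin{equation}\label{eq:K}
K(s)=\begin{pmatrix}1&0\\0&e^{2izs}\end{pmatrix}+im\alpha(\mu-\beta)q_s,\qquad q_s=\int_0^se^{2izr}\,dr=\frac{e^{2izs}-1}{2iz}.
\end{equation}

\begin{lemma}\label{lem:K}
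For $s\ge0$ we have $\|K(s)\|_*\les1+s$ and $\|vK(s)\|\les1$. Moreover, $|K(s)|\les1+s$ locally uniformly in $z\in\Sigma$.
\end{lemma}

\begin{proof}
This follows from \eqref{eq:K}, together with $\|e^{2izs}\|_*\les1+s$, $\|q_s\|\le s$, and the identities
\[
vq_s=\frac{e^{2izs}-1}{2i\lambda},\qquad v\dot q_s=\frac{se^{2izs}-q_s}\lambda.\qedhere
\]
\end{proof}

\section{Jost solutions and the spectral measure}\label{sec:jost}

As a differential equation, $Hu=\lambda u$ reads
\begin{equation}\label{eq:ode}
u'=(A+i\alpha V)u=-i\alpha(\lambda-m\beta-V)u.
\end{equation}

\begin{prop}\label{prop:jost}
Equation \eqref{eq:ode} has solutions $f_\pm(x,z)$, continuous on $\R\times\Sigma$, such that $e^{\mp izx}f_\pm\to e_\pm$ as $x\to\pm\infty$. The matrix $\Phi=(f_+,f_-)$ satisfies
\begin{equation}\label{eq:Phi}
\|v\Phi(x,\cdot)\|\les1,\qquad\|\Phi(x,\cdot)\|_*\les\la x\ra,\qquad x\in\R,
\end{equation}
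and the entries of $\Phi(0,\cdot)$ belong to $\mA$.
\end{prop}

\begin{proof}
The map $u(x)\mapsto\beta u(-x)$ commutes with $D_m$ and replaces $V(x)$ by $\beta V(-x)\beta$. Since $\beta e_+=e_-$, it suffices to construct $f_+$. We take $f_+=e^{izx}h$, where $h$ solves
\begin{equation}\label{eq:volt}
h(x)=e_+-i\int_x^\infty K(y-x)\alpha V(y)h(y)\,dy.
\end{equation}
Differentiating \eqref{eq:volt} shows that $f_+$ then solves \eqref{eq:ode}. Iteration gives $h=\sum_{n\ge0}h_n$, where $h_0=e_+$ and
\[
h_n(x)=(-i)^n\int_{x<y_1<\dots<y_n}K(y_1-x)\alpha V(y_1)\cdots K(y_n-y_{n-1})\alpha V(y_n)e_+\,dy_1\cdots dy_n.
\]
Write $x^\pm=\max(\pm x,0)$. Then
\[
1+y-x\le(1+x^-)(1+y^+)\quad\text{for }x\le y,\qquad(1+y^+)(1+y^-)=1+|y|.
\]
Applying Lemma~\ref{lem:K} to each factor $K$, we find
\begin{equation}\label{eq:hn}
\|h_n(x)\|_*\le(1+x^-)\frac{C^{n+1}}{n!}\Big(\int_x^\infty(1+|y|)|V(y)|\,dy\Big)^n.
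\end{equation}
The same bound holds for $|h_n(x,z)|$, locally uniformly in $z\in\Sigma$. So the series converges to a continuous solution of \eqref{eq:volt} that tends to $e_+$ as $x\to\infty$. The same iteration shows that it is the only solution of size $O(1+x^-)$.

Summing \eqref{eq:hn} gives $\|h(x)\|_*\les1+x^-$. We insert this into the right side of \eqref{eq:volt} and use $\|vK\|\les1$ to obtain
\[
\|vh(x)\|\les1+\int_\R|V(y)|(1+y^-)\,dy\les1.
\]
Therefore $\|vf_+(x)\|\les1$ and $\|f_+(x)\|_*\le\|h(x)\|_*+|x|\,\|vh(x)\|\les\la x\ra$.

Finally, substitute \eqref{eq:K} into $h_n(0)$, writing each $q_s$ as an integral. Each entry becomes a finite sum of terms
\[
\mu^k\int_{\R^d}e^{iz\ell(\xi)}\rho(\xi)\,d\xi,
\]
where $\rho\in L^1(\R^d)$ and $\ell$ is a real linear form. If $\ell=0$, the integral is a constant. Otherwise we take $\ell$ as a coordinate and see that the integral is the Fourier transform of a function in $L^1(\R)$. Thus the entries of $h_n(0)$ lie in $\mA$. By \eqref{eq:hn}, so do those of $f_+(0)=h(0)$.
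\end{proof}

For Schr\"odinger operators, the weight $1+x^-$ is used by Deift and Trubowitz \cite{DT}, who also observe that $z\partial_z$ costs no additional moment of the potential.

Now let $z$ be real. Since $\lambda-m\beta-V$ is self-adjoint, \eqref{eq:ode} shows that $u_1^*\alpha u_2$ is independent of $x$ for any two solutions $u_1,u_2$. We evaluate $f_\pm^*\alpha f_\pm$ at $\pm\infty$ and obtain
\begin{equation}\label{eq:Q}
Q:=\Phi^*\alpha\Phi=\begin{pmatrix}-j&w\\ \bar w&j\end{pmatrix},\qquad j=1-\mu^2=v(1+\mu^2),\qquad w=f_+^*\alpha f_-.
\end{equation}
Taking determinants gives
\begin{equation}\label{eq:Delta}
\Delta(z):=|\det\Phi(x,z)|^2=j^2+|w|^2\ge v^2.
\end{equation}
In particular $\Phi$ is invertible for real $z\neq0$.

\begin{prop}\label{prop:spec}
The spectrum of $H$ in $(m,\infty)$ is purely absolutely continuous. For real $z\ne0$,
\begin{equation}\label{eq:E}
E(z;x,y):=\frac{|v|}{2\pi i}[\mR_V^+-\mR_V^-](\lambda)(x,y)=v^2N(z)\,\Phi(x,z)\Phi(y,z)^*,\qquad N=\frac{1+\mu^2}{2\pi\Delta}.
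\end{equation}
\end{prop}

\begin{proof}
For $z\in\Sigma$ near a nonzero real number, $\Phi$ is invertible by continuity. Set
\[
\mR(x,y)=\frac i2\,\Phi(x)\big(\alpha-\sgn(x-y)\big)\Phi(y)^{-1}\alpha.
\]
As functions of $x$, the columns of $\mR$ are multiples of $f_+$ for $x>y$ and of $f_-$ for $x<y$. The jump of $\mR$ at $x=y$ is $-i\alpha$. Hence, for $f\in C_c^\infty$, the function $u(x)=\int\mR(x,y)f(y)\,dy$ solves $(H-\lambda)u=f$. If $\operatorname{Im}z>0$, then $u$ decays exponentially and $\lambda$ is not real, so $\mR$ is the kernel of $(H-\lambda)^{-1}$.

Here $\operatorname{Im}\lambda$ has the sign of $\operatorname{Re}z$. The resolvent kernel therefore extends continuously to $(m,\infty)$ from either side, locally uniformly in $x,y$. By Stone's formula the spectrum there is purely absolutely continuous. For real $z\ne0$, $\mR$ is the kernel of $\mR_V^{\sgn z}(\lambda)$, and $\mR(y,x)^*$ is the kernel of the opposite boundary value.

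By \eqref{eq:Q} we have $Q^2=\Delta I$ and $\alpha Q+Q\alpha=2jI$. Thus $\Phi^{-1}\alpha=Q^{-1}\Phi^*=\Delta^{-1}Q\Phi^*$. With $s=\sgn(x-y)$, it follows that
\[
\mR(x,y)-\mR(y,x)^*=\frac i{2\Delta}\Phi(x)\big[(\alpha-s)Q+Q(\alpha+s)\big]\Phi(y)^*=\frac{ij}\Delta\Phi(x)\Phi(y)^*.
\]
Multiplying by $v/(2\pi i)$ gives \eqref{eq:E}.
\end{proof}

Since $d\lambda=v\,dz$, the kernel of the operator in \eqref{eq:stone} is
\begin{equation}\label{eq:kernel}
\mK_t(x,y)=\int_0^\infty e^{-it\lambda}g(z)E(z;x,y)\,dz,\qquad g(z)=G(\lambda).
\end{equation}
In each case below, $g$ is integrable and $E$ is bounded on its support, so the integral converges absolutely.

\section{Dispersive bounds at all energies}\label{sec:reg}

\begin{prop}\label{prop:reg}
Assume that $m$ is regular. If $g\in L^1$, then $|\mK_t(x,y)|\les1$. If $|\partial_z^kg|\les\la z\ra^{-\sigma-k}$ for $k=0,1,2$ and some $\sigma>\frac32$, then
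\[
|\mK_t(x,y)|\les\min\big(\la t\ra^{-\frac12},\,|t|^{-\frac32}\la x\ra\la y\ra\big).
\]
\end{prop}

\begin{proof}
The solution $f_\pm(\cdot,0)$ is nonzero and is bounded on $\pm x\ge0$. If $\Delta(0)=0$, these two solutions are proportional, and hence bounded on $\R$. This is excluded by regularity. So $\Delta(0)>0$, and \eqref{eq:Delta} gives $\inf_{z\ge0}\Delta>0$.

By Proposition~\ref{prop:jost}, $\Delta=|\det\Phi(0,\cdot)|^2$ lies in $\mA$ and $\|\Delta\|_*<\infty$. Lemma~\ref{lem:wiener} and the identity $v\partial_z\Delta^{-1}=-\Delta^{-2}v\dot\Delta$ then give $\|N\|_*<\infty$. Write $E=v^2P$, where $P=N\Phi(x)\Phi(y)^*$. By \eqref{eq:Phi},
\[
\|E\|\le\|N\|\,\|v\Phi(x)\|\,\|v\Phi(y)\|\les1,\qquad\|P\|_*\les\la x\ra\la y\ra.
\]
The first inequality gives $|\mK_t|\les\|g\|_{L^1}$ and, by Lemma~\ref{lem:osc}, $|\mK_t|\les\la t\ra^{-\frac12}$.

For the weighted bound we integrate by parts, using $\partial_ze^{-it\lambda}=-itve^{-it\lambda}$:
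\[
\mK_t(x,y)=\frac1{it}\int_0^\infty e^{-it\lambda}\big[g\,v\dot P+\partial_z(gv)\,P\big]\,dz.
\]
There are no boundary terms, because $P$ is bounded in $z$ and $gv$ vanishes at $0$ and at $\infty$. Both $g$ and $\partial_z(gv)$ satisfy the hypothesis of Lemma~\ref{lem:osc}. Hence $|\mK_t|\les|t|^{-\frac32}\|P\|_*\les|t|^{-\frac32}\la x\ra\la y\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Apply Proposition~\ref{prop:reg} on each branch, with $g=\la\lambda\ra^{-1-}$ and with $g=\la\lambda\ra^{-\frac32-}$. This proves i). For the second choice of $g$, a geometric mean of the two bounds gives $|\mK_t(x,y)|\les|t|^{-\frac12-\tau}\la x\ra^\tau\la y\ra^\tau$, which is ii).
\end{proof}

\section{Low energy bounds with a threshold resonance}\label{sec:res}

We now prove Theorem~\ref{thm:res}, so $g=\chi(\lambda)$ in \eqref{eq:kernel}. A branch with a regular threshold is covered by Proposition~\ref{prop:reg} and contributes nothing to $F_t$. For the rest of the paper we assume that $m$ is not regular.

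\begin{lemma}\label{lem:res}
There is a constant $\gamma\ne0$ such that $f_+(\cdot,0)=\gamma f_-(\cdot,0)$. The bounded solutions of $H\psi=m\psi$ are the multiples of $\psi_+=(1+|\gamma|^2)^{-\frac12}f_+(\cdot,0)$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be a bounded solution. At $z=0$ we have $e^{xA}=I+xA$, and the kernel of $A$ is spanned by $e_+=(1,1)^T$. The function
\[
u(x)=\psi(x)+i\int_x^\infty e^{(x-y)A}\alpha V(y)\psi(y)\,dy
\]
solves $u'=Au$ and is bounded for $x>0$. It is therefore a constant multiple of $e_+$. By uniqueness for \eqref{eq:volt}, $\psi$ is a multiple of $f_+(\cdot,0)$. By reflection, it is also a multiple of $f_-(\cdot,0)$.
\end{proof}

Since $f_\pm(x,0)\to(1,1)^T$ as $x\to\pm\infty$, this $\psi_+$ has the normalization used in Theorem~\ref{thm:res}. For a $C^1$ function $a$ of $z$ we write
\[
a^\flat(z)=\frac{a(z)-a(0)}z=\int_0^1\dot a(\theta z)\,d\theta.
\]
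This operation maps $C^{k+1}$ boundedly to $C^k$ on any compact interval containing $0$. By (a) and (b), it also satisfies $\|\partial_z^ka^\flat\|\le\|\partial_z^{k+1}a\|$.

\begin{lemma}\label{lem:U}
Let $n\in\{0,2\}$ and $\la x\ra^{n+4}V\in L^1$. There is a matrix function $U(x,z)$, of class $C^{n+1}$ in $z\in\R$, such that $\pi E(z;x,y)=U(x,z)U(y,z)^*$ on the support of $\chi(\lambda)$, and
\[
\|\partial_z^kU(x,\cdot)\|\les\la x\ra^k,\qquad0\le k\le n.
\]
Moreover, $U(x,0)=\psi_+(x)c^*$ for a constant unit vector $c\in\C^2$.
\end{lemma}

\begin{proof}
Choose a real $\eta\in C_c^\infty(\R)$ equal to $1$ on the support of $\chi(\lambda(z))$, and a compact interval $J$ containing the support of $\eta$. By \eqref{eq:volt} and its reflection, the columns $Y_\pm$ of $Y=e^{-xA}\Phi$ are bounded solutions of
\[
Y_\pm(x)=e_\pm+i\int_{\pm\infty}^xe^{-sA}\alpha V(s)e^{sA}\,Y_\pm(s)\,ds.
\]
By \eqref{eq:exp}, $|\partial_z^ke^{sA}|\les\la s\ra^{k+1}$ on $J$. Thus $e^{-sA}\alpha V(s)e^{sA}$ has $C^{n+2}(J)$ norm $\les\la s\ra^{n+4}|V(s)|$, which is integrable. Iterating the equation shows that $Y_\pm(x,\cdot)$ is bounded in $C^{n+2}(J)$ uniformly in $x$, and that it tends to $e_\pm$ in this norm as $x\to\pm\infty$.

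In particular $w=Y_+(0)^*\alpha Y_-(0)$ belongs to $C^{n+2}(J)$. By Lemma~\ref{lem:res} and \eqref{eq:Delta}, $w(0)=0$. Hence $w/v=\lambda w^\flat$ belongs to $C^{n+1}(J)$, and so does the positive function
\[
T:=(\pi v^2N)^{\frac12}=\bigg(\frac{1+\mu^2}{2\big[(1+\mu^2)^2+|w/v|^2\big]}\bigg)^{\frac12}.
\]
We take $U=\eta T\Phi$. The factorization of $E$ follows from \eqref{eq:E}.

By \eqref{eq:exp} and the identity $xA(0)Y(x,0)=\Phi(x,0)-Y(x,0)$,
\[
\Phi(x,z)=\cos(zx)\,Y+\sin(zx)\,(AY)^\flat+\frac{\sin(zx)}{zx}\big[\Phi(x,0)-Y(x,0)\big].
\]
Each of the three trigonometric factors has a $k$th derivative of norm at most $|x|^k$; for the last, write it as $\frac12\int_{-1}^1e^{i\theta zx}\,d\theta$. Their coefficients are bounded in $C^{n+1}(J)$ uniformly in $x$, because $\Phi(\cdot,0)$ is bounded by Lemma~\ref{lem:res}. After multiplication by $\eta T$, these coefficients and their first $n$ derivatives are uniformly bounded in $W^{1,2}$. The bounds on $U$ now follow from (c) and the product rule.

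It remains to compute $T(0)$. At $z=0$ we have $\dot A=0$, so $\dot\Phi=e^{xA}\dot Y$ also solves \eqref{eq:ode}. Therefore $\Phi^*\alpha\dot\Phi=Y^*\alpha\dot Y$ is independent of $x$. Letting $x\to\pm\infty$ and using $\dot\mu(0)=-1/m$, we find
\[
f_\pm^*\alpha\dot f_\pm=e_\pm^*\alpha\dot e_\pm=\mp1/m.
\]
Since $f_+=\gamma f_-$ at $z=0$, this gives
\[
(w/v)(0)=m\big(\dot f_+^*\alpha f_-+f_+^*\alpha\dot f_-\big)=\bar\gamma-\gamma^{-1},\qquad T(0)=\frac{|\gamma|}{1+|\gamma|^2}.
\]
Thus $U(x,0)=T(0)f_+(x,0)(1,\gamma^{-1})=\psi_+(x)c^*$ with $|c|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $I_t(a)=\frac1\pi\int_0^\infty e^{-it\lambda}\chi(\lambda)a(z)\,dz$, so that $\mK_t(x,y)=I_t\big(U(x)U(y)^*\big)$. Lemma~\ref{lem:osc}, and one integration by parts using $z=v\lambda$, give
\begin{equation}\label{eq:I}
|I_t(a)|\les\la t\ra^{-\frac12}\|a\|,\qquad|I_t(za)|\les|t|^{-1}|a(0)|+|t|^{-\frac32}\big(\|a\|+\|\dot a\|\big).
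\end{equation}
The first inequality and Lemma~\ref{lem:U} with $n=0$ prove i).

From now on $n=2$ and $|t|>1$. By stationary phase \cite[Chapter VIII, \S1]{St}, applied to the even integrand on $\R$,
\[
I_t(1)=\kappa_t+O(|t|^{-\frac32}),\qquad\kappa_t=\Big(\frac m{2\pi it}\Big)^{\frac12}e^{-imt}.
\]
Write $U(x)=\psi_+(x)c^*+zU^\flat(x)$ and expand the product $U(x)U(y)^*$. This gives
\begin{equation}\label{eq:expand}
\mK_t(x,y)=I_t(1)\psi_+(x)\psi_+(y)^*+p_t(x)\psi_+(y)^*+\psi_+(x)\tilde p_t(y)+I_t(zB),
\end{equation}
where
\[
p_t(x)=I_t\big(zU^\flat(x)\big)c,\qquad\tilde p_t(y)=c^*I_t\big(zU^\flat(y)^*\big),\qquad B=zU^\flat(x)U^\flat(y)^*.
\]
By Lemma~\ref{lem:U}, $\|zU^\flat(x)\|\les1$, $\|U^\flat(x)\|\les\la x\ra$ and $\|\partial_zU^\flat(x)\|\les\la x\ra^2$. Since $B(0)=0$ and
\[
\dot B=\dot U(x)U^\flat(y)^*+U^\flat(x)\dot U(y)^*-U^\flat(x)U^\flat(y)^*,
\]
the second inequality in \eqref{eq:I} gives $|I_t(zB)|\les|t|^{-\frac32}\la x\ra\la y\ra$. Both inequalities together give
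\[
|p_t(x)|+|\tilde p_t(x)|\les\min\big(|t|^{-\frac12},\,|t|^{-1}\la x\ra+|t|^{-\frac32}\la x\ra^2\big)\les\min\big(|t|^{-\frac12},\,|t|^{-1}\la x\ra\big).
\]
For the last step, consider separately $\la x\ra\le|t|^{\frac12}$ and $\la x\ra>|t|^{\frac12}$.

We now complete the square in \eqref{eq:expand}, and define the rank one kernel
\[
F_t^+(x,y)=\kappa_t\big(\psi_+(x)+\kappa_t^{-1}p_t(x)\big)\big(\psi_+(y)^*+\kappa_t^{-1}\tilde p_t(y)\big).
\]
Then $|F_t^+|\les|t|^{-\frac12}$, and the added term $\kappa_t^{-1}p_t(x)\tilde p_t(y)$ is $O(|t|^{-\frac32}\la x\ra\la y\ra)$. Hence
\begin{equation}\label{eq:ii}
|\mK_t(x,y)-F_t^+(x,y)|\les\min\big(|t|^{-\frac12},\,|t|^{-\frac32}\la x\ra\la y\ra\big).
\end{equation}
A geometric mean of these bounds proves ii), with $F_t$ the sum of the contributions of the two branches.

For iii), let $a=U(x)U(y)^*$, so that $\|\dot a\|+\|\ddot a\|\les\la x\ra^2\la y\ra^2$. The definition in \eqref{eq:E} shows that $E$ is even in $z$, so $a^\flat(0)=\dot a(0)=0$. By \eqref{eq:I},
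\[
\mK_t(x,y)=I_t(1)a(0)+I_t(za^\flat)=\kappa_t\psi_+(x)\psi_+(y)^*+O\big(|t|^{-\frac32}\la x\ra^2\la y\ra^2\big).
\]
By \eqref{eq:ii}, the difference $F_t^+(x,y)-\kappa_t\psi_+(x)\psi_+(y)^*$ obeys the same error bound. It is also $O(|t|^{-\frac12})$, and a geometric mean proves iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{EHT} I. Egorova, M. Holzleitner and G. Teschl, \emph{Zero energy scattering for one-dimensional Schr\"odinger operators and applications to dispersive estimates}, Proc. Amer. Math. Soc. Ser. B 2 (2015), 51--59.

\bibitem{EKMT} I. Egorova, E. Kopylova, V. A. Marchenko and G. Teschl, \emph{Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited}, Russian Math. Surveys 71 (2016), 391--415.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, \emph{On the one dimensional Dirac equation with potential}, J. Math. Pures Appl. 151 (2021), 132--170. Corrected version of July 2023, arXiv:2011.13519.

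\bibitem{EKS} M. B. Erdo\u{g}an, J. Kraisler and A. Sagiv, \emph{Dispersive estimates for Dirac operators with general domain walls: one and two dimensions}, arXiv:2607.22879.

\bibitem{Gol} M. Goldberg, \emph{Transport in the one-dimensional Schr\"odinger equation}, Proc. Amer. Math. Soc. 135 (2007), 3171--3179.

\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. 251 (2004), 157--178.

\bibitem{Kop} E. Kopylova, \emph{Weighted energy decay for 1D Dirac equation}, arXiv:1102.2157.

\bibitem{KT} E. Kopylova and G. Teschl, \emph{Scattering properties and dispersion estimates for a one-dimensional discrete Dirac equation}, arXiv:2001.08445.

\bibitem{KSW} J. Kraisler, A. Sagiv and M. I. Weinstein, \emph{Dispersive decay estimates for Dirac equations with a domain wall}, arXiv:2307.06499.

\bibitem{Miz} H. Mizutani, \emph{Dispersive estimates and asymptotic expansions for Schr\"odinger equations in dimension one}, J. Math. Soc. Japan 63 (2011), 239--261.

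\bibitem{New} D. J. Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. 48 (1975), 264--265.

\bibitem{PS} D. E. Pelinovsky and A. Stefanov, \emph{Asymptotic stability of small gap solitons in nonlinear Dirac equations}, J. Math. Phys. 53 (2012), 073705.

\bibitem{Sch} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators: a survey}, arXiv:math/0501037.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Wed} R. Weder, \emph{$L^p$--$L^{p'}$ estimates for the Schr\"odinger equation on the line and inverse scattering for the nonlinear Schr\"odinger equation with a potential}, J. Funct. Anal. 170 (2000), 37--68.

\end{thebibliography}

\end{document}
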